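\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\PV}{\mathrm{P.V.}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the number of disjoint nonlocal minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meeks conjectured that at most two disjoint domains can support nontrivial minimal graphs with zero boundary values. We show that for nonlocal minimal graphs of order $\alpha\in(0,1)$ this bound fails whenever $\alpha<1/2$. In every dimension, the maximal number of disjoint supports is finite and comparable to $1/\alpha$. Among graphs whose order of growth is less than one, it is exactly $\lceil 1/\alpha\rceil$.
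\end{abstract}

\maketitle

\section{Introduction}

\noindent
Nonlocal minimal surfaces, introduced in~\cite{CRS10}, are the boundaries of sets that minimize a fractional perimeter of order $\alpha\in(0,1)$. Here we consider those which are graphs over unbounded regions of $\R^n$, and we ask how many of them can rise from a common hyperplane without overlapping.

More precisely, the $\alpha$-mean curvature of the subgraph of $u:\R^n\to\R$ is
$$
\HH u(x):=2\,\PV\int_{\R^n}G\big(Du(x,y)\big)\frac{dy}{|x-y|^{n+\alpha}},
$$
where
$$
Du(x,y):=\frac{u(x)-u(y)}{|x-y|},\qquad G(t):=\int_0^t\frac{d\tau}{(1+\tau^2)^{\frac{n+1+\alpha}{2}}}.
$$
By a \emph{test function} we mean a compactly supported element of $W^{\alpha,1}(\R^n)$. Since $G$ is bounded, the pairing
$$
\langle\HH u,\phi\rangle:=\iint_{\R^n\times\R^n}G\big(Du(x,y)\big)\,\frac{\phi(x)-\phi(y)}{|x-y|^{n+\alpha}}\,dx\,dy
$$
is defined for every measurable $u$ and every test function $\phi$. It equals $\int\phi\,\HH u$ when $u$ is smooth near the support of $\phi$.

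Given an open set $\Omega\subseteq\R^n$, we say that $u\in W^{\alpha,1}_{\rm loc}(\R^n)$ is an \emph{$\alpha$-minimal graph supported in $\Omega$} if $u=0$ a.e.\ outside $\Omega$ and
\begin{equation}\label{eq}
\langle\HH u,\phi\rangle=0\quad\mbox{for every test function $\phi$ that vanishes a.e.\ outside }\Omega.
\end{equation}
This is the Euler--Lagrange equation of the fractional area with zero exterior datum. When $\partial\Omega$ is smooth it is the usual notion: $u$ is smooth in $\Omega$ and its subgraph locally minimizes the $\alpha$-perimeter in $\Omega\times\R$, see~\cite{CC19,CL21}. We do not require continuity across $\partial\Omega$, since nonlocal minimal graphs may jump there~\cite{DSV17}. A function $u\not\equiv0$ is called \emph{sublinear} if $\|u\|_{L^\infty(B_r)}=o(r)$ as $r\to+\infty$, and its \emph{order} is
$$
\limsup_{r\to+\infty}\frac{\log\|u\|_{L^\infty(B_r)}}{\log r}.
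$$

In the classical setting, Meeks conjectured that at most two disjoint domains can support nontrivial solutions of the minimal surface equation with zero boundary values, and, in the plane, at most one if the solutions are sublinear~\cite{M05,MP11}. Li and Wang~\cite{LW01} proved that there are at most $(n+1)2^{n+1}$ such domains. Tkachev~\cite{T09} lowered the bound to $e(n+1)^2$, and to three when $n=2$. Both assertions in the plane were recently proved in~\cite{D26}. See~\cite{S02,BN26,QY26,W26} for further results.
\medskip

For nonlocal minimal surfaces, several rigidity theorems are available when the equation holds in the whole space. Entire graphs with at most linear growth are affine~\cite{CC19}, and a one-sided linear bound suffices~\cite{CFL18}. There are no catenoids of sublinear growth~\cite{CV20}, and a half-space theorem holds~\cite{CT26}. These results suggest that the nonlocal equation is more rigid than the classical one, and it is natural to ask whether Meeks' conjecture holds for it. To our knowledge, even the finiteness of the number of disjoint supports was not known.

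We show that the conjecture does not carry over, and we determine how the number of supports depends on $\alpha$.

\begin{theorem}\label{main}
Let $n\ge1$ and $\alpha\in(0,1)$. Let $\Omega_1,\dots,\Omega_N$ be pairwise disjoint open subsets of $\R^n$, and let $u_i\not\equiv0$ be an $\alpha$-minimal graph supported in $\Omega_i$.
\begin{enumerate}
\item[(i)] We have $N\le C/\alpha$, where $C$ depends only on $n$.
\item[(ii)] If each $u_i$ is sublinear and has order $\beta_i$, then
\begin{equation}\label{DCA}
\sum_{i=1}^N(1+\alpha-\beta_i)\le1+\alpha.
\end{equation}
In particular, $N\le\lceil1/\alpha\rceil$ if all the orders are less than $1$.
\item[(iii)] There exist such sets and graphs with $N=\lceil1/\alpha\rceil$ and all the orders less than $1$. If $n\ge2$, the sets can be taken connected, with smooth boundaries and disjoint closures.
\end{enumerate}
\end{theorem}

Thus the analogue of the first assertion of Meeks fails for all $\alpha<1/2$, and that of the second fails for all $\alpha\in(0,1)$. Part~(i) assumes nothing on the growth of the graphs or on the regularity of the domains. By~(iii), its dependence on $\alpha$ is optimal up to the constant. Inequality~\eqref{DCA} is of Denjoy--Carleman--Ahlfors type, and Theorem~\ref{examples} below shows that it is sharp.

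Two points remain open. We do not determine the exact maximal $N$ for graphs of arbitrary growth; in particular we do not know whether it is two for $\alpha$ close to $1$. Also, \eqref{DCA} shows that $\lceil1/\alpha\rceil$ is the maximal number among \emph{all} sublinear graphs when $1/\alpha$ is not an integer. When $1/\alpha$ is an integer, it allows one more graph, in which case all the orders must equal $1$.

\section{Proof of Theorem~\ref{main}}

\noindent
The three parts of Theorem~\ref{main} follow from Theorems~\ref{general}, \ref{density} and~\ref{examples}, each of which is proved in its own subsection.

We write $\sigma:=1+\alpha$, $r\vee\rho:=\max\{r,\rho\}$ and $\GG(t):=\int_0^tG$. The function $G$ is odd, increasing, and concave on $[0,+\infty)$, while $\GG$ is even and strictly convex. For $t\ge0$, with constants depending only on $n$,
$$
c\min\{t,1\}\le G(t)\le C\min\{t,1\},\qquad|G(t)-t|\le C\min\{t,t^3\}.
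$$
Since $G$ is increasing, we have the pointwise inequality
\begin{equation}\label{monot}
\big(G(Du)-G(Dw)\big)\big(\phi(x)-\phi(y)\big)\ge0\qquad\mbox{when }\phi=(u-w)_+.
\end{equation}

We call $v\in W^{\alpha,1}_{\rm loc}(\R^n)$ a \emph{subsolution} in an open set $U$ if $v\ge0$ and $\langle\HH v,\phi\rangle\le0$ for every test function $\phi\ge0$ which is supported in $U$ and vanishes a.e.\ on $\{v=0\}$. This notion is invariant under translations and under the scaling $v\mapsto v(r\,\cdot)/r$.

If $u$ is an $\alpha$-minimal graph supported in $\Omega$, then $u_+$ is a subsolution in $\R^n$. Indeed, let $\phi\ge0$ vanish on $\{u\le0\}$. If $\phi(x)>\phi(y)$, then $u(x)>0$ and so $Du_+(x,y)\le Du(x,y)$. Hence $\langle\HH u_+,\phi\rangle\le\langle\HH u,\phi\rangle=0$. The same applies to $-u$, so it is enough to prove~(i) and~(ii) for subsolutions.

\subsection{Graphs of arbitrary growth}

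In this subsection all constants depend only on $n$. Part~(i) is contained in the following result.

\begin{theorem}\label{general}
If $v_1,\dots,v_N$ are nontrivial subsolutions in $\R^n$ and $v_iv_j=0$ a.e.\ for $i\ne j$, then $N\le C/\alpha$.
\end{theorem}

The proof rests on a local bound in terms of the scale invariant average
$$
T(v,r):=r^\alpha\int_{\R^n}\min\Big\{\frac{v(y)}{r+|y|},1\Big\}\frac{dy}{(r+|y|)^{n+\alpha}}.
$$

\begin{proposition}\label{local}
If $v$ is a subsolution in $B_{2r}$, then $\min\{v/r,1\}\le C\,T(v,r)$ a.e.\ in $B_r$.
\end{proposition}

The reason is that thin sets have large $\alpha$-mean curvature. This fact is used through barriers in~\cite{CV20}, and through density estimates in~\cite{CRS10,KT26}. We need a version that is uniform as $\alpha\to0$ and as $\alpha\to1$. We obtain it by inserting a barrier into a De Giorgi iteration.

\begin{lemma}\label{thin}
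There exists $\delta>0$ with the following property. Let $v$ be a subsolution in $B_2$ and let $M\in(0,1]$. Assume that $T(v,1)\le\delta M$, and that either $M=1$ or $v\le M$ a.e.\ in $B_2$. Then $v\le M/2$ a.e.\ in $B_{1/2}$.
\end{lemma}

\begin{proof}
For $a>0$ and $\rho\in(0,1)$, set
$$
\Theta(a,\rho):=\int_0^1\min\Big\{\frac a{r\vee\rho},1\Big\}\frac{dr}{(r\vee\rho)\,r^\alpha}.
$$
Let $\ell\in(0,1/4]$, $R\in[3/4,1]$ and $k\ge M/4$, with $k+M\ell\le M/2$. Define
\begin{gather*}
\psi(x):=k+M\min\Big\{\frac{(|x|-R+\ell)_+}{\ell},1\Big\},\qquad\bar v:=\min\{v,M\},\qquad\phi:=\min\{(\bar v-\psi)_+,M\ell\},\\
V:=|\{v>k\}\cap B_R|,\qquad V':=|\{v>k+M\ell\}\cap B_{R-\ell}|.
\end{gather*}
Then $\phi$ is an admissible test function, $|\{\phi>0\}|\le V$ and $|\{\phi=M\ell\}|\ge V'$. We compare two estimates for
$$
\mathcal E:=\iint_{|x-y|<1}\GG(D\phi)\,|x-y|^{1-n-\alpha}\,dx\,dy.
$$

By symmetry, $\langle\HH v,\phi\rangle$ is twice the integral over the pairs with $\phi(x)>\phi(y)$. For such a pair, $x\in B_1$. Write $r:=|x-y|$, $p:=D\phi(x,y)$ and $b:=M/(r\vee\ell)$. Since $|D\psi|\le b$, we have $D\bar v\ge p-b$.

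Suppose first that $r<1$. If $p\ge2b$, then $Dv\ge D\bar v\ge p/2$. If $p<2b$, then $G(Dv)\ge-CG(b)$, because either $v=\bar v$ in $B_2$, or $M=1$ and $b\ge1$. In this second case we also have $p\le\min\{2b,M\ell/r\}\le2M\ell/(r\vee\ell^2)$. As $\GG(p)\le2p\,G(p/2)$, in both cases
$$
p\,G(Dv)\ge\frac12\GG(p)-C\min\Big\{\frac M{r\vee\ell^2},1\Big\}\frac{M\ell}{r\vee\ell^2}.
$$
If instead $r\ge1$, then $r\ge(1+|y|)/3$ and $G(Dv)(\phi(x)-\phi(y))\ge-M\ell\,G(v(y)/r)$. These pairs thus contribute at least $-CM\ell\,V\,T(v,1)$. Taking $\delta\le1$, we have $T(v,1)\le M\le\Theta(M,\ell^2)$. Hence $\langle\HH v,\phi\rangle\le0$ gives
\begin{equation}\label{upper}
\mathcal E\le CM\ell\,V\,\Theta(M,\ell^2).
\end{equation}

For the lower bound, let $\rho\in(0,1)$ be such that $2V\le|B_\rho|$. Set
$$
I(z):=\int_{\R^n}\GG\Big(\frac{\phi(x+z)-\phi(x)}{|z|}\Big)dx,
$$
and let $\bar I(t)$ be the average of $I$ over $B_{2t}\setminus B_t$. If $t\ge\rho$, then for each $x$ we have $\phi(x+z)=0$ for at least half of the points $z$ of this annulus. Therefore $\bar I(t)\ge\frac12V'\GG(M\ell/(2t))$. By Jensen's inequality, $I(mz)\le I(z)$ for every integer $m\ge1$. For $t<\rho$ we choose $m$ with $\rho\le mt<2\rho$, and find $\bar I(t)\ge\bar I(mt)\ge\frac12V'\GG(M\ell/(4\rho))$. Summing over $t=2^{-1},2^{-2},\dots$ and using $\GG(t)\ge ct\min\{t,1\}$, we obtain
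\begin{equation}\label{lower}
\mathcal E\ge cM\ell\,V'\,\Theta(M\ell,\rho).
\end{equation}

We now claim that, with $\lambda:=\ell^2$,
\begin{equation}\label{gain}
\Theta(M\ell,\lambda^{K+1})\ge cK\,\Theta(M,\lambda)\quad\mbox{for every integer }K\ge1.
\end{equation}
Write $\Theta=\Theta_1+\Theta_2$, where
$$
\Theta_1(a,\rho):=\min\Big\{\frac a\rho,1\Big\}\frac{\rho^{-\alpha}}{1-\alpha},\qquad\Theta_2(a,\rho):=\int_\rho^1\min\Big\{\frac ar,1\Big\}\frac{dr}{r^{1+\alpha}}.
$$
By the substitution $r=\lambda^ir'$, each interval $(\lambda^{i+1},\lambda^i)$ with $1\le i\le K$ contributes at least $\Theta_2(M,\lambda)$ to $\Theta_2(M\ell,\lambda^{K+1})$. If $\alpha\le1/2$, integration over $(\lambda,2\lambda)$ shows that $\Theta_1(M,\lambda)\le16\,\Theta_2(M,\lambda)$. If $\alpha>1/2$, then $\Theta_1(M\ell,\lambda^{K+1})\ge\lambda^{-K/2}\Theta_1(M,\lambda)\ge K\Theta_1(M,\lambda)$. This proves~\eqref{gain}.

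By~\eqref{upper}, \eqref{lower} and~\eqref{gain}, we can fix $K=K(n)$ so that, with $\kappa:=2n(K+1)$,
$$
2V\le|B_1|\,\ell^\kappa\quad\mbox{implies}\quad V'\le V/2.
$$
Let $\ell_j:=2^{-j/\kappa}\ell_0$, with $\ell_0$ chosen so that $\sum_{j\ge0}\ell_j=1/4$. Starting from $k_0:=M/4$ and $R_0:=1$, set $k_{j+1}:=k_j+M\ell_j$, $R_{j+1}:=R_j-\ell_j$ and $V_j:=|\{v>k_j\}\cap B_{R_j}|$. The bound on $T(v,1)$ gives $V_0\le2^{n+4}\delta$. If $\delta$ is small, induction yields $2V_j\le|B_1|\ell_j^\kappa$ for all $j$. Hence $v\le M/2$ a.e.\ in $B_{3/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We use a point selection similar to that of~\cite[Theorem~5.1]{CS11}. By scaling, $r=1$. Let $d(x):=1-|x|/2$ and $S:=\esssup_{B_2}d^n\min\{v,d\}$. It suffices to show that $S\le CT(v,1)$, and we may assume that $S>0$.

Choose a Lebesgue point $x_0\in B_2$ of $v$ such that $d_0:=d(x_0)$ and $h:=\min\{v(x_0),d_0\}$ satisfy $d_0^nh\ge5S/6$. Fix $\theta\in(0,1/2]$ with $(1-\theta)^{-n}\le5/4$, and let $\rho:=\theta d_0$. In $B_{2\rho}(x_0)$ we have $d\ge(1-\theta)d_0\ge\rho$, so that $\min\{v,\rho\}\le3h/2$ a.e.\ there. Set
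$$
\tilde v:=\frac{v(x_0+\rho\,\cdot)}\rho,\qquad M:=\min\Big\{\frac{3h}{2\rho},1\Big\}.
$$
Then either $M=1$ or $\tilde v\le M$ a.e.\ in $B_2$. The conclusion of Lemma~\ref{thin} would give $v\le3h/4$ a.e.\ near $x_0$, which is false. Therefore $T(\tilde v,1)>\delta M\ge\delta h/d_0$.

On the other hand, $\rho+|y-x_0|\ge\rho(1+|y|)/3$, and so $T(\tilde v,1)\le C\rho^{-n-1}T(v,1)$. It follows that $d_0^nh\le CT(v,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The function $F_i(r):=r^{-\alpha}T(v_i,r)$ is positive, non-increasing and locally Lipschitz. By Proposition~\ref{local}, for a.e.\ $y$ and all $\rho>|y|$ we have $\min\{v_i(y)/\rho,1\}\le C\rho^\alpha F_i(\rho)$. We use this with $\rho=r+|y|$, noting that $F_i(\rho)\le F_i(r)$. For a.e.\ $r>0$ we get
$$
-F_i'(r)\le(n+2)\int_{\R^n}\min\Big\{\frac{v_i(y)}{r+|y|},1\Big\}\frac{dy}{(r+|y|)^{n+1+\alpha}}\le CF_i(r)\int_{\{v_i>0\}}\frac{dy}{(r+|y|)^{n+1}}.
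$$
Since the sets $\{v_i>0\}$ are essentially disjoint, $-\frac d{dr}\log\prod_iF_i\le C/r$. Thus
$$
\prod_{i=1}^NF_i(r)\ge r^{-C}\prod_{i=1}^NF_i(1)\quad\mbox{for }r\ge1.
$$
But $F_i(r)\le\int(r+|y|)^{-n-\alpha}dy$, which is a constant multiple of $r^{-\alpha}$. Letting $r\to+\infty$, we conclude that $N\alpha\le C$.
\end{proof}

\subsection{Graphs of sublinear growth}

As in~\cite{T09}, we measure a support by its logarithmic volume
$$
\mu_\Omega(r,R):=\frac1{|\partial B_1|}\int_{\Omega\cap(B_R\setminus B_r)}\frac{dy}{|y|^n}\le\log\frac Rr.
$$

\begin{theorem}\label{density}
Let $v\not\equiv0$ be a sublinear subsolution in $\R^n$, of order $\beta$, which vanishes a.e.\ outside the open set $\Omega$. Then
$$
\liminf_{r\to+\infty}\frac{\mu_\Omega(1,r)}{\log r}\ge1-\frac\beta\sigma.
$$
\end{theorem}

Over disjoint sets, the left-hand sides add up to at most $1$. This gives~\eqref{DCA}. If all $\beta_i<1$, then $N\alpha<1+\alpha$, that is, $N\le\lceil1/\alpha\rceil$. So Theorem~\ref{density} implies part~(ii).

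Fix $\gamma\in(1,\sigma)$. In this subsection constants may depend on $n$, $\alpha$ and $\gamma$. We set
$$
W(v,r):=\esssup_{x\in\R^n}\frac{v(x)}{(r+|x|)^\gamma}.
$$
Theorem~\ref{density} is obtained by iterating the following estimate.

\begin{proposition}\label{step}
For every $\eta>0$ there exist $R>1$ and $\varepsilon_1>0$ with the following property. If $v$ is a subsolution in $\R^n$ that vanishes a.e.\ outside an open set $\Omega$, and $W(v,R)\le\varepsilon_1$, then
$$
W(v,1)\le R^\eta e^{\sigma\mu_\Omega(1,R)}\,W(v,R).
$$
\end{proposition}

We will show that flat subsolutions satisfy an approximate mean value inequality, and then estimate the probability that the associated random walk stays in $\Omega$.

Let $\chi\in C_c^\infty(B_2)$ be radial, with $0\le\chi\le1$ and $\chi=1$ in $B_1$. Define
\begin{gather*}
J(z):=\frac{1-\chi(z)}{|z|^{n+\sigma}},\qquad\lambda:=\int_{\R^n}J,\qquad
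Aw(x):=\PV\int_{\R^n}\big(w(x)-w(x+z)\big)\frac{\chi(z)\,dz}{|z|^{n+\sigma}}.
\end{gather*}
The symbol $a(\xi)=\int(1-\cos\xi\cdot z)\chi(z)|z|^{-n-\sigma}dz$ of $A$ is smooth and nonnegative. By the L\'evy--Khintchine formula, $\lambda/(\lambda+a)=\int_0^\infty\lambda e^{-\lambda t-ta}dt$ is the Fourier transform of a radial probability measure $\nu$. This measure has finite moments of all orders, because its transform is smooth.

Hence $Q:=\nu*J/\lambda$ is a smooth radial probability density, and $Q$ and each of its derivatives are $O(|z|^{-n-\sigma})$ at infinity. Moreover, for some $c_0>0$,
\begin{equation}\label{symbol}
(\lambda+A)Q=J,\qquad1-\widehat Q(\xi)=\frac{a(\xi)+\lambda-\widehat J(\xi)}{\lambda+a(\xi)}=\frac{\lambda}{\lambda+a(\xi)}\,c_0|\xi|^\sigma.
\end{equation}
Finally, we fix $L>0$ so large that $b(x):=L+|x|^2$ satisfies $(\lambda+A)b\ge1$.

\begin{lemma}\label{meanvalue}
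For every $\theta>0$ there exists $\varepsilon_\theta>0$ such that the following holds. If $v$ is a subsolution in $\R^n$ and $v\le\varepsilon(1+|x|)^\gamma$ for some $\varepsilon\in(0,\varepsilon_\theta]$, then $v\le Q*v+\varepsilon\theta b$ a.e.
\end{lemma}

\begin{proof}
We compare $v$ with the smooth barrier $\psi:=Q*v+\varepsilon\theta b$. Since $\gamma<2$, the function $\phi:=(v-\psi)_+$ is supported in a ball $B_\rho$, with $\rho$ depending on $\theta$ but not on $v$ or $\varepsilon$. It is an admissible test function.

Split the kernel in $\langle\HH v,\phi\rangle$ by means of $\chi(x-y)$. In the first part we use~\eqref{monot}, and in the second the fact that $v>\psi$ where $\phi>0$. This gives $0\ge\int\phi\,h$, where
$$
h(x):=\PV\int G\Big(\frac{\psi(x)-\psi(x+z)}{|z|}\Big)\frac{\chi(z)\,dz}{|z|^{n+\alpha}}+\int G\Big(\frac{\psi(x)-v(x+z)}{|z|}\Big)\frac{1-\chi(z)}{|z|^{n+\alpha}}\,dz.
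$$
If $G(t)$ is replaced by $t$, then by~\eqref{symbol} this expression becomes $(\lambda+A)\psi-J*v\ge\varepsilon\theta$. We estimate the error of the replacement for $x\in B_\rho$.

We have $\|\psi\|_{C^2(B_{\rho+2})}\le C_\theta\varepsilon$, and $G(t)-t$ is odd with derivative $O(t^2)$. Pairing $z$ with $-z$, we see that the error in the first integral is at most $C_\theta\varepsilon^3\int_{B_2}|z|^{1-n-\alpha}dz$. In the second integral, the argument of $G$ is at most $C_\theta\varepsilon|z|^{\gamma-1}$ in absolute value. Choose $\kappa\in(0,1)$ with $(\gamma-1)(1+\kappa)<\alpha$. Since $|G(t)-t|\le C|t|^{1+\kappa}$, the error there is at most $C_\theta\varepsilon^{1+\kappa}$.

Thus $h>0$ in $B_\rho$ when $\varepsilon$ is small, and so $\phi=0$.
\end{proof}

The next lemma is combinatorial. For a half-line and $\omega\equiv1$, equality holds in~\eqref{recursion}, and this is the classical identity of Sparre Andersen and Spitzer~\cite{SA54,S56}. The proof is a variant of Spitzer's argument by cyclic shifts. We use the lemma only as a tool and claim no novelty for it.

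\begin{lemma}\label{walk}
Let $S_k=X_1+\dots+X_k$ be a random walk in $\R^n$ with i.i.d.\ steps, and let $D$ be a Borel set. Let $\omega\ge0$ be a continuous function with $\omega(x+y)\le\omega(x)\omega(y)$ and $\E\,\omega(X_1)<+\infty$. Set $p_0:=1$ and
$$
p_k:=\E[\omega(S_k);\,S_1,\dots,S_k\in D],\qquad m_k:=\E[\omega(S_k);\,S_k\in D].
$$
Then
\begin{equation}\label{recursion}
kp_k\le\sum_{l=1}^km_l\,p_{k-l}\quad\mbox{for all }k\ge1,
\end{equation}
and consequently $\sum_{k=0}^Kp_k\le\exp\big(\sum_{k=1}^Km_k/k\big)$ for all $K\ge1$.
\end{lemma}

\begin{proof}
Call a finite sequence of vectors \emph{good} if all its partial sums lie in $D$. Initial segments of good sequences are good. For $1\le j\le l$, call $(z_1,\dots,z_l)$ \emph{$j$-minimal} if it is good and none of the sequences $(z_i,\dots,z_l)$ with $2\le i\le j$ is good.

Suppose that $(X_1,\dots,X_k)$ is good and mark one of its $k$ positions. Consider the shortest good final segment that contains the mark. If it has length $l$ and the mark is at its $j$-th place, then it is $j$-minimal, and it is preceded by a good segment of length $k-l$. The pair $(l,j)$ determines the mark. By independence and the assumption on $\omega$,
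$$
kp_k\le\sum_{l=1}^kp_{k-l}\sum_{j=1}^l\E[\omega(S_l);\,(X_1,\dots,X_l)\mbox{ is $j$-minimal}].
$$
Let $Z_j$ be the cyclic shift of $(X_1,\dots,X_l)$ that puts $X_1$ at the $j$-th place. By exchangeability, the $j$-th term of the inner sum equals $\E[\omega(S_l);\,Z_j\mbox{ is $j$-minimal}]$.

These $l$ events are contained in $\{S_l\in D\}$, and they are pairwise disjoint. Indeed, if $j<j'$, the final segment of $Z_{j'}$ that starts at place $j'-j+1\in[2,j']$ is an initial segment of $Z_j$. So if $Z_j$ is good, then $Z_{j'}$ is not $j'$-minimal. The inner sum is therefore at most $m_l$, which proves~\eqref{recursion}.

The Taylor coefficients of $\exp(\sum_{l\le K}m_lt^l/l)$ are nonnegative and satisfy~\eqref{recursion} with equality for $k\le K$. By induction they dominate $p_0,\dots,p_K$, and the last assertion follows by taking $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
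We take $R:=K^{1/\sigma}$, for a large integer $K$ to be chosen. Let $S_k$ be the random walk whose steps have density $Q$, and set
$$
\omega(x):=(1+|x|/R)^\gamma,\qquad\varepsilon:=R^\gamma W(v,R).
$$
Then $v\le\varepsilon\omega\le\varepsilon(1+|x|)^\gamma$, and we may assume that $\varepsilon>0$. Let $f:=\min\{\theta b,\omega\}$. By dominated convergence, we can choose $\theta=\theta(K)$ so small that
$$
\sum_{k=0}^{K-1}\E f(x+S_k)\le R^{-\gamma}\quad\mbox{for all }x\in B_R.
$$
We set $\varepsilon_1:=R^{-\gamma}\varepsilon_\theta$. By Lemma~\ref{meanvalue}, $v\le\mathbf 1_\Omega\,(Q*v)+\varepsilon f$ a.e. Iterating, for a.e.\ $x\in B_R$ and $1\le k\le K$ we find
$$
v(x)\le\E[v(x+S_k);\,x+S_1,\dots,x+S_k\in\Omega]+W(v,R).
$$
Here $v(x+S_k)\le4\varepsilon\,\omega(S_k)$. We average over $k$ and apply Lemma~\ref{walk} with $D=\Omega-x$, obtaining
\begin{equation}\label{vbound}
v(x)\le W(v,R)\Big(4R^{\gamma-\sigma}\exp\Big(\sum_{k=1}^K\frac{m_k}k\Big)+1\Big).
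\end{equation}

We claim that, for some $C_\eta$ independent of $K$, $\Omega$ and $x$,
\begin{equation}\label{sum}
\sum_{k=1}^K\frac{m_k}k\le\sigma\log(1+|x|)+\sigma\mu_\Omega(1,R)+\frac\eta2\log R+C_\eta.
\end{equation}
First we remove the weight. By~\eqref{symbol}, $1-\widehat Q^k\le\min\{2,kc_0|\xi|^\sigma\}$, whence
$$
\E|S_k|^\gamma=C\int_{\R^n}\frac{1-\widehat Q(\xi)^k}{|\xi|^{n+\gamma}}\,d\xi\le Ck^{\gamma/\sigma}.
$$
So $\E\,\omega(S_k)-1\le C(k/K)^{1/\sigma}$ for $k\le K$. Replacing $m_k$ by $\Prob(x+S_k\in\Omega)$ thus changes the sum in~\eqref{sum} by at most $C$.

Next, let $q_t$ be the stable density with $\widehat q_t=e^{-tc_0|\xi|^\sigma}$. The function $\widehat Q$ is integrable, and $|\widehat Q|$ stays away from $1$ outside any neighborhood of the origin. Together with~\eqref{symbol}, this gives $\widehat Q(k^{-1/\sigma}\xi)^k\to\widehat q_1$ in $L^1$. The densities of $k^{-1/\sigma}S_k$ therefore converge to $q_1$ pointwise, and in $L^1$ by Scheff\'e's lemma. Since translations and dilations act continuously on $L^1$, there is $k_0=k_0(\eta)\ge2$ such that
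$$
\Prob(x+S_k\in\Omega)\le\int_\Omega q_t+\frac\eta4\qquad\mbox{for }k\ge k_0(1+|x|)^\sigma\mbox{ and }t\in[k-1,k].
$$
The smaller values of $k$ contribute at most $1+\log k_0+\sigma\log(1+|x|)$ to the sum. The others contribute at most
$$
\int_1^K\int_\Omega q_t(y)\,dy\,\frac{dt}t+\frac\eta2\log R.
$$
By scaling and radial symmetry,
$$
\int_0^\infty q_t(y)\frac{dt}t=\frac{\sigma}{|\partial B_1|\,|y|^n},\qquad\int_{B_1}q_t\le Ct^{-n/\sigma},\qquad\int_{\R^n\setminus B_R}q_t\le\frac{Ct^{1/\sigma}}R.
$$
Hence the double integral is at most $\sigma\mu_\Omega(1,R)+C$, and~\eqref{sum} is proved.

For $x\in B_R$ we have $R^{\gamma-\sigma}(1+|x|)^\sigma\le2(1+|x|)^\gamma$. For $x\notin B_R$ we have directly $v(x)\le4W(v,R)(1+|x|)^\gamma$. In view of~\eqref{vbound} and~\eqref{sum}, it follows that
$$
W(v,1)\le C_\eta'R^{\eta/2}e^{\sigma\mu_\Omega(1,R)}W(v,R).
$$
It remains to choose $K$ so large that $R^{\eta/2}\ge C_\eta'$.
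\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Fix $\eta\in(0,\gamma-1)$, and let $R$ and $\varepsilon_1$ be given by Proposition~\ref{step}. The function $v_r:=v(r\,\cdot)/r$ satisfies $W(v_r,\rho)=r^{\gamma-1}W(v,r\rho)$. As $v$ is sublinear, $W(v_r,R)\to0$ when $r\to+\infty$. So there is $r_0\ge1$ such that
$$
W(v,r)\le R^\eta e^{\sigma\mu_\Omega(r,Rr)}W(v,Rr)\quad\mbox{for all }r\ge r_0.
$$
Since $v$ has order $\beta\le1$, we also have $W(v,r)=O(r^{\beta+\eta-\gamma})$. Iterating, for $r=R^jr_0$ we get
$$
0<W(v,r_0)\le C'r^{\beta+2\eta-\gamma}e^{\sigma\mu_\Omega(1,r)},
$$
with $C'$ independent of $j$. As $\mu_\Omega(1,r)$ increases with $r$, the lower limit in the statement is at least $(\gamma-\beta-2\eta)/\sigma$. We conclude by letting $\eta\to0$ and then $\gamma\to\sigma$.
\end{proof}

\subsection{Construction of disjoint graphs}

The integer $N=\lceil1/\alpha\rceil$ satisfies $N\ge2$ and $\sigma(1-1/N)<1$. Part~(iii) is therefore a particular case of the next result.

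\begin{theorem}\label{examples}
Let $N\ge2$ be an integer and suppose that $\sigma(1-1/N)<\beta<1$. Then there exist $N$ pairwise disjoint open subsets of $\R^n$, each supporting an $\alpha$-minimal graph $u\not\equiv0$ with $0\le u\le C(1+|x|)^\beta$. If $n\ge2$, the sets can be taken connected, with smooth boundaries and disjoint closures.
\end{theorem}

Each set will contain a sequence of large balls. Seen from the origin, such a ball looks like a half-space over a long range of scales, and the $N$ sets take turns in occupying these ranges.

Let $\mathscr Lw(x):=2\,\PV\int(w(x)-w(y))|x-y|^{-n-\sigma}dy$. By~\cite{G61}, there is $c_\star=c_\star(n,\alpha)>0$ such that, for every $L>0$, the function $w:=c_\star(L^2-|x|^2)_+^{\sigma/2}$ solves $\mathscr Lw=1$ in $B_L$. Being nonnegative and zero outside $B_L$, it satisfies $\mathscr Lw\le1$ in $\R^n$ in the sense of distributions.

For $L\ge3$, let $\varphi$ be obtained by mollifying $w$ at scale $1$ and translating it by $(L+3)e_1$. With $M:=2L+5$, the function $\varphi\ge0$ is smooth and is supported in the closed ball
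$$
D:=\overline{B_{L+1}((L+3)e_1)}\subset\{x_1\ge2\}\cap B_M.
$$
Furthermore, $\mathscr L\varphi\le1$ in $\R^n$, and $\varphi\ge c(n,\alpha)M^{\sigma/2}$ in $B_1(6e_1)$. We set
$$
\Lambda:=M^{N/2}\ge M,\qquad D_k:=(-\Lambda)^kD,\qquad\varphi_k(x):=\Lambda^k\varphi\big((-\Lambda)^{-k}x\big),\qquad r_k:=2M\Lambda^k.
$$
Note that $D_k\subset B_{r_k/2}$ and $D_{k+1}\cap B_{r_k}=\varnothing$.

\begin{proposition}\label{existence}
Let $N$ and $\beta$ be as in Theorem~\ref{examples}. If $M$ is large enough, then every open set $\Omega\supseteq\bigcup_{k\ge0}D_k$ supports an $\alpha$-minimal graph $u\not\equiv0$ with $0\le u\le C(1+|x|)^\beta$.
\end{proposition}

\begin{proof}
For $v\ge0$, define
$$
\tau_k(v):=r_k^\alpha\int_{\R^n\setminus B_{r_k}}\min\Big\{\frac{v(y)}{|y|},1\Big\}\frac{dy}{|y|^{n+\alpha}}.
$$
Linearizing as in Lemma~\ref{meanvalue}, we have $\HH(\varepsilon\varphi)=\varepsilon\mathscr L\varphi+O(\varepsilon^3)$ in $D$. So there is $\varepsilon_0>0$, depending on $M$, such that $\varepsilon\varphi\le1$ and $\HH(\varepsilon\varphi)\le2\varepsilon$ in $D$ for all $\varepsilon\in(0,\varepsilon_0]$. The constants $c_1$ and $c_2$ below depend only on $n$ and $\alpha$.

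\smallskip\noindent\emph{Step 1: passing from one scale to the previous one.}
If $k\ge1$ and $v\ge\varepsilon\varphi_k$ with $0\le\varepsilon\le\varepsilon_0$, then
\begin{equation}\label{feed}
\tau_{k-1}(v)\ge\Big(\frac{2M}\Lambda\Big)^\alpha\varepsilon\int_{\R^n}\frac{\varphi(y)}{|y|^{n+\sigma}}\,dy\ge c_1\,\varepsilon\,M^{\alpha+\sigma/2}\Lambda^{-\alpha}.
\end{equation}
In the other direction, let $0\le v\in W^{\alpha,1}_{\rm loc}(\R^n)$ satisfy $\langle\HH v,\phi\rangle=0$ for all test functions supported in $D_k$. We claim that
\begin{equation}\label{barrier}
v\ge\varepsilon\varphi_k\quad\mbox{a.e., with }\varepsilon:=\min\{\varepsilon_0,\,c_2M^{-\alpha}\tau_k(v)\}.
\end{equation}
By scaling and reflection we may take $k=0$, and we may assume that $\tau_0(v)>0$. Consider the barrier $\psi:=\varepsilon\varphi+v\,\mathbf 1_{\R^n\setminus B_{2M}}$. For $x\in D$ and $|y|\ge2M$, we have $|y|/2\le|x-y|\le2|y|$ and $\varepsilon\varphi(x)/|x-y|\in[0,1]$. Also, $G(s)-G(s-t)\ge c\min\{t,1\}$ for $s\in[0,1]$ and $t\ge0$. For a suitable $c_2$, it follows that
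$$
\HH\psi\le\HH(\varepsilon\varphi)-3c_2M^{-\alpha}\tau_0(v)<0\quad\mbox{in }D.
$$
The test function $\phi:=(\psi-v)_+=(\varepsilon\varphi-v)_+$ is supported in $D$, and~\eqref{monot} gives $\int\phi\,\HH\psi\ge\langle\HH v,\phi\rangle=0$. Thus $\phi=0$, which is~\eqref{barrier}.

Now $M^{\sigma/2}\Lambda^{-\alpha}=\Lambda^{1-\sigma(1-1/N)}$. Since $\beta>\sigma(1-1/N)$, we can fix $M$ so large that $c_1c_2M^{\sigma/2}\Lambda^{-\alpha}\ge\Lambda^{1-\beta}$. Let $\tau_\star:=c_1\varepsilon_0M^{\alpha+\sigma/2}\Lambda^{-\alpha}$. By~\eqref{feed} and~\eqref{barrier}, if $k\ge1$ and $v\ge0$ solves the equation in $D_k$, then
\begin{equation}\label{chain}
\tau_{k-1}(v)\ge\min\{\tau_\star,\,\Lambda^{1-\beta}\tau_k(v)\}.
\end{equation}
From now on constants may depend on $M$.

\smallskip\noindent\emph{Step 2: normalized solutions in bounded sets.}
For an integer $K\ge1$ and $t\in[0,\varepsilon_0]$, we minimize
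$$
\mathscr F(v):=\iint_{\R^n\times\R^n}\GG(Dv)\,|x-y|^{1-n-\alpha}\,dx\,dy
$$
among the functions $v\in W^{\alpha,1}(\R^n)$ that equal $t\varphi_{K+1}$ a.e.\ outside $U_K:=\Omega\cap B_{r_K}$. Truncation between $0$ and $\max\varphi_{K+1}\cdot t$ does not increase $\mathscr F$. Since $c(|s|-1)\le\GG(s)\le C|s|$, the truncated competitors with $\mathscr F(v)\le\mathscr F(\varepsilon_0\varphi_{K+1})$ form a bounded subset of $W^{\alpha,1}$, which is precompact in $L^1$.

By Fatou's lemma and strict convexity, there is a unique minimizer $v_{K,t}\ge0$. Among the competitors, it is characterized by~\eqref{eq} with $U_K$ in place of $\Omega$. As $G$ is bounded, this equation is preserved under a.e.\ convergence. By compactness and uniqueness, $v_{K,t}$ depends continuously on $t$ in $L^1$, and so does $\tau_0(v_{K,t})$.

For $t=0$ we have $v_{K,0}=0$. For $t=\varepsilon_0$, inequality~\eqref{feed} gives $\tau_K(v_{K,t})\ge\tau_\star$, and then~\eqref{chain} gives $\tau_0(v_{K,t})\ge\tau_\star$. So we can choose $t$ in such a way that $v_K:=v_{K,t}$ satisfies $\tau_0(v_K)=\tau_\star/2$. Using~\eqref{chain} again, we get by induction
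$$
\tau_k(v_K)\le\Lambda^{-(1-\beta)k}\tau_\star/2\quad\mbox{for }0\le k\le K.
$$

\smallskip\noindent\emph{Step 3: passage to the limit.}
Let $r_0\le r\le r_K/2$, and let $j$ be such that $r_j\le r<r_{j+1}$. We split the integral defining $T$ over $B_{r_0}$, the annuli $B_{r_{k+1}}\setminus B_{r_k}$ with $k<j$, and $\R^n\setminus B_{r_j}$. Since $n+\beta-1>0$,
$$
T(v_K,r)\le Cr^{-n}+C\sum_{k<j}\Big(\frac{r_k}r\Big)^n\tau_k(v_K)+C\tau_j(v_K)\le Cr^{\beta-1}.
$$
The function $v_K$ is a subsolution in $B_{r_K}$. By Proposition~\ref{local}, there is $r_\star$ independent of $K$ such that
\begin{equation}\label{growth}
v_K\le Cr^\beta\quad\mbox{a.e.\ in }B_r,\qquad\mbox{for }r_\star\le r\le r_K/2.
\end{equation}

Fix $r$, take $K$ large, and test the equation with $\zeta v_K$, where $0\le\zeta\le1$ is a Lipschitz cut-off equal to $1$ in $B_r$ and supported in $B_{2r}$. On $B_{3r}\times B_{3r}$ we write
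$$
\zeta(x)v_K(x)-\zeta(y)v_K(y)=\zeta(x)\big(v_K(x)-v_K(y)\big)+v_K(y)\big(\zeta(x)-\zeta(y)\big).
$$
By~\eqref{growth} and the boundedness of $G$, the last term and the pairs outside $B_{3r}\times B_{3r}$ give contributions bounded independently of $K$. Since $sG(s)\ge0$ and $sG(s)\ge c(|s|-1)$, we deduce that $v_K$ is bounded in $W^{\alpha,1}(B_r)$.

A subsequence thus converges a.e.\ to some $u\in W^{\alpha,1}_{\rm loc}(\R^n)$, with $u\ge0$ and $u=0$ a.e.\ outside $\Omega$. By dominated convergence, $u$ satisfies~\eqref{eq} and $\tau_0(u)=\tau_\star/2>0$. The growth bound follows from~\eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Take $M$ as in Proposition~\ref{existence}, and consider the balls $M^iD_k$ with $0\le i<N$ and $k\ge0$. The projection of $M^iD_k$ onto the $x_1$-axis is a compact subset of the open interval
$$
I_{i,k}:=(-1)^kM^{i+Nk/2}\,(1,M).
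$$
These intervals are pairwise disjoint: for $k$ of a given parity, the exponents $i+Nk/2$ differ by nonzero integers. They also form a locally finite family.

If $n=1$, we set $\Omega_i:=\bigcup_kI_{i,k}$. If $n\ge2$, we choose a smooth $g:\R\to\R$ equal to $i$ on the projection of each $M^iD_k$, and set
$$
\Omega_i:=\bigg\{x\in\R^n:\Big|\frac{x_2}{3M\sqrt{1+x_1^2}}+g(x_1)-i\Big|<\frac13\bigg\}.
$$
A diffeomorphism of $\R^n$ maps these sets to parallel slabs with disjoint closures, so they are connected and smooth. Since $|x_2|\le M|x_1|$ on $M^iD_k$, the set $\Omega_i$ contains $M^iD_k$ for every $k$.

In either case, Proposition~\ref{existence} applies to $M^{-i}\Omega_i$. Scaling back, we obtain the required graph supported in $\Omega_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN26} A.~Benedetti, B.~Nelli, \emph{On Meeks' conjecture on disjoint minimal graphs}, arXiv:2610.20508.

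\bibitem{CC19} X.~Cabr\'e, M.~Cozzi, \emph{A gradient estimate for nonlocal minimal graphs}, Duke Math. J. 168 (2019).

\bibitem{CRS10} L.~Caffarelli, J.-M.~Roquejoffre, O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CS11} L.~Caffarelli, L.~Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. 174 (2011).

\bibitem{CFL18} M.~Cozzi, A.~Farina, L.~Lombardini, \emph{Bernstein-Moser-type results for nonlocal minimal graphs}, arXiv:1807.05774.

\bibitem{CL21} M.~Cozzi, L.~Lombardini, \emph{On nonlocal minimal graphs}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{CT26} M.~Cozzi, J.~Thompson, \emph{A half-space theorem for nonlocal minimal surfaces}, arXiv:2604.27628.

\bibitem{CV20} M.~Cozzi, E.~Valdinoci, \emph{On the growth of nonlocal catenoids}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 31 (2020).

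\bibitem{DSV17} S.~Dipierro, O.~Savin, E.~Valdinoci, \emph{Boundary behavior of nonlocal minimal surfaces}, J. Funct. Anal. 272 (2017).

\bibitem{D26} \emph{Disjoint minimal graphs with zero boundary values}, preprint, arXiv:2612.11276.

\bibitem{G61} R.~K.~Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. 101 (1961).

\bibitem{KT26} M.~Kwa\'snicki, J.~Thompson, \emph{Volumetric density estimates for nonlocal minimal surfaces}, arXiv:2605.02176.

\bibitem{LW01} P.~Li, J.~Wang, \emph{Finiteness of disjoint minimal graphs}, Math. Res. Lett. 8 (2001).

\bibitem{M05} W.~H.~Meeks~III, \emph{Global problems in classical minimal surface theory}, in: Global theory of minimal surfaces, Clay Math. Proc. 2, Amer. Math. Soc., 2005.

\bibitem{MP11} W.~H.~Meeks~III, J.~P\'erez, \emph{The classical theory of minimal surfaces}, Bull. Amer. Math. Soc. 48 (2011).

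\bibitem{QY26} H.~Qiu, J.~Yin, \emph{On Meeks' connected graph conjecture}, arXiv:2612.11404.

\bibitem{SA54} E.~Sparre Andersen, \emph{On the fluctuations of sums of random variables II}, Math. Scand. 2 (1954).

\bibitem{S56} F.~Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. 82 (1956).

\bibitem{S02} J.~Spruck, \emph{Two-dimensional minimal graphs over unbounded domains}, J. Inst. Math. Jussieu 1 (2002).

\bibitem{T09} V.~G.~Tkachev, \emph{Disjoint minimal graphs}, Ann. Global Anal. Geom. 35 (2009).

\bibitem{W26} A.~Weitsman, \emph{Remarks on the disjoint minimal graphs conjecture}, arXiv:2610.15736.

\end{thebibliography}

\end{document}
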